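# Gram determinants and decomposition numbers of the q-Brauer algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rui, Si and Song determined when Wenzl's $q$-Brauer algebra is semisimple, assuming that the loop parameter is nonzero. We give a closed formula for the Gram determinant of every cell module. We deduce a structure theorem that extends their criterion to all parameters. When the Hecke algebra is semisimple, we determine the decomposition matrix over every field. At roots of unity we identify the decomposition numbers with those of a quantum group of type $D$.

## 1. Introduction

### Setting

Put $A=\mathbb Z[q^{\pm1}]$, $\delta=\frac{z-z^{-1}}{q-q^{-1}}$ and $R=A[z^{\pm1},\delta]$. The Hecke algebra $H_n$ has generators $T_1,\dots,T_{n-1}$, subject to the braid relations and $(T_i-q)(T_i+q^{-1})=0$. For $n\ge2$, the $q$-Brauer algebra $B_n$ over $R$ has one further generator $E$, with relations
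$$E^2=\delta E,\qquad T_1E=ET_1=qE,\qquad ET_2E=zE,\qquad T_iE=ET_i\quad(i>2),$$
$$g\,EgE=EgE=EgE\,g,\qquad\text{where } g=T_2T_3T_1^{-1}T_2^{-1}.$$

Throughout, $F$ is a field with a homomorphism $R\to F$. If $q^2\ne1$ in $F$, then $z\in F^\times$ is arbitrary. If $q=z=1$, we obtain the Brauer algebra with arbitrary parameter $\delta$. Write
$$[a]=\frac{q^a-q^{-a}}{q-q^{-1}},\qquad \delta_a=\frac{zq^{-a}-z^{-1}q^a}{q-q^{-1}}=q^{-a}\delta-z^{-1}[a]\in R .$$
For $q^2\neq1$, the condition $\delta_a=0$ means $z^2=q^{2a}$. Let $e$ be the least positive integer with $[e]=0$ in $F$, or $\infty$ if there is none.

Let $\Lambda_n$ be the set of partitions of $n,n-2,\dots$. For $\lambda\vdash n-2f$ there is a Specht module $S^\lambda$ of $H_{n-2f}$ and a cell module $C(\lambda)$ of $B_n$, with
$$\dim C(\lambda)=b_f\dim S^\lambda,\qquad b_f=\frac{n!}{2^ff!\,(n-2f)!}.$$
Their Gram matrices are denoted by $G_\lambda$ and $G_n(\lambda)$. The simple modules over $F$ are the nonzero quotients $D(\lambda)$ of $C(\lambda)$ by the radical of its form. Section 2 fixes the conventions.

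### Previous results

Let $Z_n$ be the set
$$\{a\in\mathbb Z: 4-2n\le a\le n-2\}\setminus\{a\text{ odd}:4-2n<a\le 3-n\},$$
with $0$ also removed when $n=3$ or $5$. By Rui and Si [RS1], the complex Brauer algebra is non-semisimple exactly when $\delta\in Z_n$. They also gave recursions for its Gram determinants [RS2]. Its decomposition matrix at $\delta=a$, which we denote by $d_a$, was found by Martin [Mar]; see also Cox and De Visscher [CD].

For the $q$-Brauer algebra, the known results are these.

* Wenzl [W1] gave a sufficient condition for semisimplicity.
* Nguyen [N] proved cellularity and classified the simple modules for $\delta\ne0$.
* Rui, Si and Song [RSS] proved, for $q^2\ne1$ and $z^2\neq1$, that $B_n$ is semisimple if and only if $e>n$ and $z^2\ne q^{2a}$ for all $a\in Z_n$. They left open the Gram determinants, the blocks, and the decomposition matrices, even when $q$ is not a root of unity.
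* Goodman and Wenzl [GW] recovered this criterion in 2026 using Markov traces, again for $\delta\ne0$. They note that their method does not give all the information contained in the Gram determinants.

I know of no earlier general determination of the Gram determinants or decomposition numbers for $q^2\ne1$.

### New results

The content of the box in row $i$ and column $j$ is $j-i$. Let $s_\lambda$ and $p_k$ denote Schur functions and power sums. For partitions $\lambda\subset\kappa$ with $|\kappa/\lambda|=2k>0$, define
$$\varepsilon(\kappa/\lambda)=\Big\langle s_\kappa,\ \tfrac12(p_k^2+p_{2k})\,s_\lambda\Big\rangle,\qquad a(\kappa/\lambda)=1-\frac1k\sum_{\square\in\kappa/\lambda}\operatorname{cont}(\square).$$
Define a $\Lambda_n\times\Lambda_n$ matrix $J_a$ by $J_a(\lambda,\kappa)=\varepsilon(\kappa/\lambda)$ if $\lambda\subsetneq\kappa$ and $a(\kappa/\lambda)=a$, and by $0$ otherwise.

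By the Murnaghan–Nakayama rule, $\varepsilon(\kappa/\lambda)$ depends only on the set of boxes $\kappa/\lambda$. If it is nonzero, the multiset of contents is a union of two intervals of $k$ integers. In that case $a=a(\kappa/\lambda)$ is an integer, and $c\mapsto1-a-c$ exchanges the two intervals.

**Theorem 1.** For $\lambda\vdash n-2f$, the integers $m_a(\lambda)=\sum_{\kappa\in\Lambda_n}J_a(\lambda,\kappa)\dim C(\kappa)$ are nonnegative, and in $R$
$$\det G_n(\lambda)=(\det G_\lambda)^{b_f}\prod_{a\in\mathbb Z}\big(q^{-a}\delta_a\big)^{m_a(\lambda)} .$$

The Hecke determinants $\det G_\lambda$ are known [Mat, Ch. 5], so this decides over any field whether $C(\lambda)=D(\lambda)$. For example, $\frac12(p_2^2+p_4)=s_4-s_{31}+s_{22}$ gives $\det G_4(\varnothing)=\delta^{6-3}\delta_1^2\delta_{-2}$.

**Theorem 2.** Over any $F$, and for any $e$,
$$B_n\cong\bigoplus_f\operatorname{Mat}_{b_f}(H_{n-2f})\iff \delta_a\ne0\ \text{ for all }a\in Z_n .$$
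The algebra $B_n$ is semisimple if and only if this condition holds and $e>n$. In particular, for $\delta=0$ it is semisimple exactly when $n=3,\ e>3$ or $n=5,\ e>6$.

For the next theorem put $m=\max(n,4)$. For an integer $N\ge n$ put $\hat\lambda=\lambda'-\frac N2(1,\dots,1)$, where $\lambda'$ is the conjugate partition. This is a dominant weight of $\mathfrak{so}_{2m}$ in the coordinates of Section 3. Let $\Delta_F$ and $L_F$ denote Weyl modules and simple modules for Lusztig's form of $U_q(\mathfrak{so}_{2m})$ over $F$.

**Theorem 3.** Suppose $\delta_N=0$ in $F$ for some $N\geq n$. Then for all $\lambda,\mu\in\Lambda_n$ with $D(\mu)\ne0$,
$$[C(\lambda):D(\mu)]=[\Delta_F(\hat\lambda):L_F(\hat\mu)].$$
If $\operatorname{char}F=0$ and $3\le e<\infty$, these numbers are determined by Kazhdan–Lusztig polynomials of affine type $D_m$, through formula (3.1).

For $e<\infty$, the vanishing of $\delta_a$ depends only on $a$ modulo $e$. So either Theorem 3 applies, or Theorem 2 reduces $B_n$ to Hecke algebras.

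When $e>n$, the only $D(\mu)$ that can vanish is $D(\varnothing)$. If it does, we keep the decomposition matrix square by taking its $\varnothing$-column to be that of the identity matrix. This convention also applies to $d_0$.

**Theorem 4.** If $e>n$, then in every characteristic the decomposition matrix of $B_n$ over $F$ is
$$\prod_{a\in Z_n:\ \delta_a=0\text{ in }F}d_a ,$$
with the factors in any order. All its entries are $0$ or $1$.

In particular, if $q$ is not a root of unity and $z=\pm q^a$, the decomposition matrix is $d_a$. The blocks are then those of the complex Brauer algebra, found in [CDM]. Theorems 1 and 4 therefore solve the problems of [RSS] listed above.

In positive characteristic with $e\le n$, Theorem 3 is a reduction and not a numerical answer. That case contains the open decomposition problem for symmetric groups. We also quote no character formula for $e=2$.

**Method.** We realise each cell module, integrally and with its form, as a weight space of a Weyl module. This is suggested by the quantum Howe dualities of Sartori–Tubbenhauer [ST] and Wenzl [W2], although we do not use their results. For the classical Brauer algebra, Donkin and Tange [DT] used a Schur functor and Jantzen's sum formula, and Shalile [Sh] studied characteristic $p>n$. The restriction argument in Section 5 is in the spirit of [Mar, CD].

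## 2. Cell modules

Put $g_0=1$ and $g_k=T_2T_3\cdots T_{2k+1}\,T_1^{-1}T_2^{-1}\cdots T_{2k}^{-1}$. Define $E^{(0)}=1$, $E^{(k+1)}=Eg_kE^{(k)}$ and $\mathcal I_f=\sum_{k\ge f}H_nE^{(k)}H_n$. We use the following facts from [W1, §3]; see also [N] and [RSS, §§2–3].

**(F1)** $B_n=\mathcal I_0$ is $R$-free of rank $(2n-1)!!$. Each $\mathcal I_f$ is an ideal, and $B_nE^{(f)}\subseteq H_nE^{(f)}+\mathcal I_{f+1}$.

**(F2)** An anti-involution $*$ fixes all $T_i$ and $E^{(f)}$. The element $E^{(f)}$ commutes with $T_i$ for $i>2f$, and
$$T_{2k-1}E^{(f)}=qE^{(f)}\ \ (k\le f),\qquad T_{2k+1}T_{2k}E^{(f)}=T_{2k-1}T_{2k}E^{(f)}\ \ (k<f).$$

**(F3)** Over $\mathbb Q(q,z)$ the algebra is semisimple. The simple module labelled by $\lambda$ restricts to the sum of the simple $B_{n-1}$-modules labelled by those $\nu\in\Lambda_{n-1}$ that differ from $\lambda$ by one box.

Fix $f$ and put $r=n-2f$. Embed $\mathfrak S_r$ and $H_r$ using the last $r$ letters. Let $\mathcal W_f$ consist of the $w\in\mathfrak S_n$ with
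$$w(2k-1)<w(2k)\quad(k\le f),\qquad w(2)<w(4)<\dots<w(2f).$$
Let $\mathcal D_f\subseteq\mathcal W_f$ consist of those that also increase on the last $r$ letters. Then $|\mathcal D_f|=b_f$, and $\mathcal W_f=\mathcal D_f\mathfrak S_r$ with lengths adding. The next lemma is essentially in [W1].

**Lemma 2.1.** The elements $T_uE^{(f)}T_yT_v^*$, for all $f$, all $u,v\in\mathcal D_f$ and all $y\in\mathfrak S_r$, form a basis of $B_n$. The elements $T_wE^{(f)}$ with $w\in\mathcal W_f$ form a basis of $H_nE^{(f)}$, in which each $T_i$ acts by a symmetric matrix over $A$.

*Proof.* If $w<s_iw$ both lie in $\mathcal W_f$, then $T_i$ acts on the two corresponding elements by $\left(\begin{smallmatrix}0&1\\1&q-q^{-1}\end{smallmatrix}\right)$. If $w\in\mathcal W_f$ and $s_iw\notin\mathcal W_f$, there are two cases.

In the first case, $(w(2k-1),w(2k))=(i,i+1)$. Then $T_iT_w=T_wT_{2k-1}$, so $T_i$ acts by $q$.

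In the second case, $w$ takes values $(j,i,j',i+1)$ on $2k-1,\dots,2k+2$. Pair $w$ with the element $\tilde w\in\mathcal W_f$ obtained by exchanging $j$ and $j'$, and assume $j<j'$. With $w'=ws_{2k}$, (F2) gives
$$T_iT_wE^{(f)}=T_{w'}T_{2k+1}T_{2k}E^{(f)}=T_{w'}T_{2k-1}T_{2k}E^{(f)}=T_{\tilde w}E^{(f)}.$$
The quadratic relation then gives the same $2\times2$ matrix.

Hence the listed elements span. They are independent because $\sum_f b_f^2(n-2f)!=(2n-1)!!$. ∎

By (F1) and the lemma, there is a linear map $\phi:H_n\to H_r$ with
$$E^{(f)}hE^{(f)}\equiv E^{(f)}\phi(h)\pmod{\mathcal I_{f+1}}.$$
Let $\Phi=\big(\phi(T_u^*T_v)\big)_{u,v\in\mathcal D_f}$. Then $\mathcal I_f/\mathcal I_{f+1}$ is $\operatorname{Mat}_{b_f}(H_r)$ with the product $(M,M')\mapsto M\Phi M'$. Consequently, any $*$-cellular bases of the algebras $H_r$ give a cellular basis of $B_n$ in the sense of [GL].

We take $S^\lambda$ to be Murphy's cell module for $\lambda'$, twisted by $T_i\mapsto-T_i^{-1}$, with its form $(\ ,\ )$. Its quotient $D^\lambda$ by the radical of the form is nonzero exactly when $\lambda$ is $e$-regular. The cell module and its form are
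$$C(\lambda)=\bigoplus_{u\in\mathcal D_f}T_uE^{(f)}\otimes S^\lambda,\qquad \langle T_uE^{(f)}\otimes\xi,\ T_vE^{(f)}\otimes\eta\rangle=(\xi,\Phi_{uv}\eta).$$
Writing $\Phi_\lambda$ for the action of $\Phi$ on $(S^\lambda)^{b_f}$, we get
$$\det G_n(\lambda)=(\det G_\lambda)^{b_f}\det\Phi_\lambda.\tag{2.1}$$

The cell modules of [RSS] use another lattice in the same generic Hecke module. They have the same $\det\Phi_\lambda$ and, by the Brauer–Nesbitt theorem, the same composition factors. So our results apply to them as well.

It is sometimes convenient to replace $E$ by $q^{-1}zE$, as in [W1]. This defines $B_n$, its cell modules, and their forms up to a unit, over
$$R_0=A[x,z^{-2}],\qquad x=q^{-1}z\delta,\qquad z^2=1+(q^2-1)x .$$
The ring $R_0$ is a localisation of the polynomial ring $A[x]$. The element $\delta_a$ is a unit multiple of
$$\pi_a=x-\frac{q^{2a}-1}{q^2-1}.$$
Hence, if $\delta_N=0$ in $F$, we may assume that $z=q^N$ and $\delta=[N]$.

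## 3. Cell modules as weight spaces

For $\mathfrak{so}_{2m}$ take the simple roots
$$\alpha_0=-\epsilon_1-\epsilon_2,\qquad \alpha_i=\epsilon_i-\epsilon_{i+1}\quad(1\le i<m).$$
Node $0$ is joined only to node $2$. The positive roots are $\pm\epsilon_i-\epsilon_j$ for $i<j$, and $\rho=(0,-1,\dots,1-m)$. Let $U$ be Lusztig's $A$-form of the quantum group, with raising generators $X_i$ and lowering generators $Y_i$.

Fix $N\ge n$ and $\lambda\vdash r=n-2f$. Let $\Delta=\Delta_A(\hat\lambda)$ be the Weyl module. It carries the contravariant form, for which $X_i$ and $Y_i$ are adjoint and the highest weight vector has norm $1$.

We *label* the weight $\gamma-\frac N2(1,\dots,1)$ by $\gamma$, and often display only the first few coordinates. Every weight of $\Delta$ has coordinates of absolute value at most $N/2$. So **only labels with all $\gamma_i\ge0$ occur**. On the label $\gamma$,
$$[X_0,Y_0]=[N-\gamma_1-\gamma_2],\qquad [X_i,Y_i]=[\gamma_i-\gamma_{i+1}]\quad(i\ge1).$$
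The operator $Y_0$ raises $|\gamma|=\sum\gamma_i$ by $2$, and the other $Y_i$ preserve it. Let $V_k\subseteq\Delta$ be the weight space with label $(1^k,0^{m-k})$. Then $V_k=0$ for $k<r$.

Let $\theta_i$ be Lusztig's operator $T'_{i,-1}$ [L, 5.2, 37.1, 39.4]. These operators act compatibly on $U$ and $\Delta$ and satisfy the braid relations. Put $c_i=Y_iX_i$. For $i\ge1$, the rank one formulas [L, 5.2.2] and nonnegativity of labels give two facts.

* If $(\gamma_i,\gamma_{i+1})=(1,0)$, then $\theta_i=Y_i$. It is an isomorphism onto the weight space with entries $(0,1)$, with inverse $X_i$.
* If $(\gamma_i,\gamma_{i+1})=(1,1)$, then $\theta_i=1-q^{-1}c_i$ and $c_i^2=[2]c_i$.

Thus $T_i=q-c_i$ makes $V_k$ an $H_k$-module. The labels with $|\gamma|=r$ make up the Weyl module of highest weight $\lambda'$ for quantum $\mathfrak{gl}_m$. By the standard description of the Schur functor [Mat, Ch. 4], $V_r$ with the operators $c_i-q^{-1}=-T_i^{-1}$ is Murphy's cell module for $\lambda'$, and the forms agree up to a unit. So we identify $V_r=S^\lambda$.

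The operator $\sigma=(Y_2Y_1)(Y_3Y_2)\cdots(Y_{k-1}Y_{k-2})$ is an isometry from $V_{k-2}$ onto the weight space $(0,0,1^{k-2})$. Define mutually adjoint maps
$$\cup=Y_0\sigma:V_{k-2}\to V_k,\qquad \cap=\sigma^{-1}X_0:V_k\to V_{k-2}.$$

**Lemma 3.1.** The following identities and their adjoints hold wherever they are defined.

(a) $\cup T_i=T_{i+2}\cup$ and $T_1\cup=q\cup$.

(b) $\cap\cup=[N]$ and $\cap T_2\cup=q^N$.

(c) $\cap g\cup=\cup\cap$.

(d) $T_1T_2\cup^2=T_3T_2\cup^2$.

*Proof.* (a) Each factor $Y_j$ of $\sigma$ acts as $\theta_j$, so the braid relations give $\sigma T_i=T_{i+2}\sigma$. The operator $Y_0$ commutes with $c_j$ for $j\ge3$. It also commutes with $X_1$, which kills the label $00$.

(b) On the label $00$ we have $X_0Y_0=[N]$. On the label $001$,
$$X_0c_2Y_0=Y_2(X_0Y_0)X_2=[N-1]Y_2X_2=[N-1].$$
Finally, $q[N]-[N-1]=q^N$.

(c) Work on the label $0011$. We have
$$g=T_2(1-qc_1-q^{-1}c_3+c_1c_3)T_2^{-1}.$$
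For $j=1,3$ we have $T_2c_jT_2^{-1}=T_j^{-1}c_2T_j$. So (a) and (b) give $X_0T_2c_jT_2^{-1}Y_0=[N-1]$. Since $X_0c_1$ and $c_1Y_0$ vanish here,
$$X_0gY_0=[N]-[2][N-1]+X_0c_2c_1c_3c_2Y_0 .$$
Let $s=Y_2Y_1Y_3Y_2$, an isomorphism from the label $1100$ to $0011$. Using $X_iY_j=Y_jX_i$ for $i\neq j$, the last term equals
$$Y_2Y_1Y_3\,(X_0X_2Y_2Y_0)\,X_1X_3X_2=s\,X_0Y_0\,s^{-1}=s\,(Y_0X_0+[N-2])\,s^{-1}.$$
The first equality holds because $X_2Y_2$ acts on the label $2110$, where it equals $Y_2X_2$. Since $[N]+[N-2]=[2][N-1]$, we obtain $X_0gY_0=sY_0X_0s^{-1}$.

Now $\sigma=s\sigma'$, where $\sigma'$ involves only $Y_j$ with $j\ge3$ and so commutes with $X_0$ and $Y_0$. Hence $\cap g\cup=Y_0X_0=\cup\cap$.

(d) A vector in the image of $\cup^2$ has the form $\xi=Y_0sY_0\eta$, with $\eta$ of label $0000$. By (a), $c_1\xi=c_3\xi=0$. So it suffices to prove $c_1c_2\xi=c_3c_2\xi$.

Put $p=Y_0^{(2)}\eta$. It has label $2200$ and is killed by $Y_1$ and $Y_3$. Since $Y_2\eta=0$, the Serre relation gives $Y_0Y_2Y_0\eta=Y_2p$. As $X_2Y_2=1$ on the label $0101$,
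$$c_2\xi=Y_2Y_0Y_1Y_3Y_2Y_0\eta=Y_2Y_1Y_3Y_2p .$$
As $X_1Y_1=1$ on the label $2101$, another Serre relation gives
$$c_1c_2\xi=Y_1Y_2Y_3Y_2p=Y_1Y_3Y_2^{(2)}p.$$
Similarly, $X_3Y_3=1$ on the label $1210$, so $c_3c_2\xi=Y_3Y_2Y_1Y_2p=Y_3Y_1Y_2^{(2)}p$. The two results agree. ∎

**Proposition 3.2.** The operators $T_i=q-Y_iX_i$ and $E=Y_0X_0$ make $V_n$ a $B_n$-module over $A$ with $z=q^N$. There is an isomorphism $C(\lambda)\cong V_n$ preserving the forms up to a unit. Moreover, $\phi(h)$ acts on $V_r$ as $\cap^fh\cup^f$.

*Proof.* *The action.* Since $E=\cup\cap$, the first four relations of $B_n$ follow from (a) and (b). By (c), $EgE=\cup^2\cap^2$. By (a) and (d), $(T_1^{-1}-T_3^{-1})T_2^{-1}\cup^2=0$, so $g\cup^2=\cup^2$. The adjoint of (d) gives $\cap^2g=\cap^2$. So all the relations hold.

We have $g_k=g\,g_{k-1}^+$, where $+$ raises every index by $2$. By (a), (c) and induction, $\cap g_k\cup^k=\cup^k\cap$. Hence $E^{(k)}$ acts as $\cup^k\cap^k$. In particular, $\mathcal I_{f+1}$ acts as zero. Since $\cap^f\cup^f=[N]^f\ne0$, the claim about $\phi(h)$ follows.

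*The map.* Define $C(\lambda)\to V_n$ by $bE^{(f)}\otimes\xi\mapsto b\cup^f\xi$. This is a well-defined homomorphism, because over $\mathbb Q(q)$ the image equals $[N]^{-f}bE^{(f)}\cup^f\xi$. It preserves the forms by the formula for $\phi$.

The Gram determinant of $C(\lambda)$ at $z=q^N$ is nonzero. Indeed, at $q=1$ we obtain the complex Brauer algebra with parameter $N\notin Z_n$, which is semisimple. So the map is injective.

*Surjectivity over $A$.* It suffices to show that $V_k=H_k\cdot\cup(V_{k-2})$ for $r<k\le n$.

Choose a reduced word for the longest Weyl group element $w_0$ that begins with the minimal element of $\mathfrak S_mw_0$. The roots $-\epsilon_i-\epsilon_j$ then come first in the associated order. By the integral PBW theorem [L, 41.1], $V_k$ is spanned by vectors $Y_\beta^{(t)}\xi$, where $\beta=-\epsilon_i-\epsilon_j$, $t\ge1$, and $\xi\in\Delta$ is a weight vector. Nonnegativity of labels forces $t=1$ and $i,j\le k$.

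Here $Y_\beta=\theta_y(Y_l)$, where $y\alpha_l=\beta$ and $y$ is minimal in $\mathfrak S_my$. Choose $u\in\mathfrak S_k$ with $u\beta=\alpha_0$. The lengths of $u$ and $y$ add, so $\theta_u(Y_\beta)=\theta_{uy}(Y_l)=Y_0$ by [J, 8.20]. Thus
$$Y_\beta\xi=\theta_u^{-1}Y_0\theta_u\xi .$$
The vector $\theta_u\xi$ lies in $\sigma V_{k-2}$, and $\theta_u^{-1}$ acts on $V_k$ through $H_k$. This proves surjectivity. ∎

**Proof of Theorem 3.** We may assume $z=q^N$ and $\delta=[N]$. The operators $T_i$ and $E$ are given by elements of $U$. So taking the weight space with label $(1^n)$ is an exact functor from subquotients of the modules $\Delta_F(\hat\lambda)$ to $B_n$-modules. By Proposition 3.2 it sends $\Delta_F(\hat\lambda)$ to $C(\lambda)$.

Every composition factor of $\Delta_F(\hat\lambda)$ is $L_F(\hat\nu)$ for a partition $\nu$ with $|\nu|\equiv n \pmod 2$. If $|\nu|>n$, the functor kills it. If $|\nu|\le n$, the functor sends it to $D(\nu)$, because $L_F(\hat\nu)$ is the quotient of $\Delta_F(\hat\nu)$ by the radical of the contravariant form. The nonzero $D(\nu)$ are pairwise non-isomorphic simple modules. This proves the equality of multiplicities.

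Now let $\operatorname{char}F=0$ and $3\le e<\infty$. We use Lusztig's character formula, proved by Kazhdan–Lusztig and Kashiwara–Tanisaki. See [T, §7] and [PS] for its validity in type $D$ for all $e\geq3$, including singular weights.

Consider the affine Weyl group generated by the dot-reflections in the walls of the alcove $\{\omega:-e\le(\omega+\rho,\alpha)\le0\text{ for all }\alpha>0\}$. Write $\hat\mu=w\cdot\omega$, with $\omega$ in this alcove and $w$ of minimal length. The formula states that
$$\operatorname{ch}L_F(\hat\mu)=\sum_{y\le w,\ y\cdot\omega\text{ dominant}}(-1)^{\ell(w)-\ell(y)}P_{y,w}(1)\operatorname{ch}\Delta_F(y\cdot\omega).$$
Applying the functor gives
$$[D(\mu)]=\sum_{\nu\in\Lambda_n}\ \sum_{y\le w,\ y\cdot\omega=\hat\nu}(-1)^{\ell(w)-\ell(y)}P_{y,w}(1)\,[C(\nu)].\tag{3.1}$$
As $\mu$ runs over all of $\Lambda_n$, the coefficients form a unitriangular matrix. The decomposition matrix is its inverse, with the columns for which $D(\mu)=0$ deleted. ∎

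## 4. The Gram determinant

### The leading term

**Lemma 4.1.** The entries of $\Phi$ are homogeneous polynomials of degree $f$ in $\delta$ and $z$, with coefficients in the Hecke algebra $H_r(A)$ over $A$. The coefficient of $\delta^f$ in $\Phi$ is the identity matrix.

*Proof.* An element of $H_r$ over $R$ is determined by its actions on all $S^\lambda$ at all $z=q^N$ with $N\ge n$. So we may compute $\phi(h)$ as $\cap^fh\cup^f$, provided our formulas in $\delta$ and $z$ do not depend on $\lambda$ or $N$.

*Claim.* Let $j\geq1$, $k=r+2j$ and $w\in\mathfrak S_k$. Then on $V_r$,
$$\cap T_w\cup^j=(\delta h+zh')\cup^{j-1}$$
with $h,h'\in H_{k-2}(A)$ independent of $\lambda$ and $N$. One can take $h=0$ unless $w^{-1}\{1,2\}=\{2i-1,2i\}$ for some $i\le j$.

Write $w=p\,d\,p'$ with lengths adding, where $p,p'\in\mathfrak S_2\times\mathfrak S_{k-2}$ and $d\in\{1,\ s_2,\ s_2s_1s_3s_2\}$. By Lemma 3.1(a), $T_p$ and $T_{p'}$ move past $\cap$ and $\cup$, and their $\mathfrak S_2$ factors become powers of $q$. For the three values of $d$, the operator $\cap T_d\cup$ equals, respectively,
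$$\delta,\qquad z,\qquad \cup\cap+zh_0\quad\text{with } h_0\in H_{k-2}(A).$$
The third formula holds because $g-T_2T_1T_3T_2$ is an $A$-combination of $T_2T_3T_1$, $T_3T_2T_3$ and $T_2T_3$.

This proves the claim in the first two cases. In the third case, $w^{-1}\{1,2\}=p'^{-1}\{3,4\}$. The claim then follows by induction on $j$, starting from $\cap V_r=0$.

Iterating the claim gives homogeneity. For $h\in H_n(A)$, let $t(h)\in A$ be the coefficient of $\delta^f\cdot 1$ in $\phi(h)$, with respect to the standard basis of $H_r$.

If $w\in\mathcal W_f$ and $w^{-1}\{1,2\}=\{2i-1,2i\}$ with $i\le f$, then $i=1$ and $w$ fixes $1$ and $2$. In that case $\cap T_w\cup^f=\delta T_{\bar w}\cup^{f-1}$, where $\bar w\in\mathcal W_{f-1}$ is the permutation induced on the other letters. By induction, $t(T_w)=0$ for $1\ne w\in\mathcal W_f$, and $t(1)=1$.

Give $H_n(A)E^{(f)}$ the bilinear form for which the basis $\{T_wE^{(f)}\}_{w\in\mathcal W_f}$ is orthonormal. We have shown that $t(h)=(E^{(f)},hE^{(f)})$. Each $T_i$ is self-adjoint by Lemma 2.1. So for $u,v\in\mathcal D_f$ and $y\in\mathfrak S_r$,
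$$t(T_u^*T_vT_y)=(T_uE^{(f)},T_{vy}E^{(f)}).$$
This is $1$ if $u=v$ and $y=1$, and $0$ otherwise. The left side is the standard trace of $\Phi^0_{uv}T_y$, where $\Phi^0$ is the coefficient of $\delta^f$ in $\Phi$. The trace form on $H_r$ is nondegenerate, so $\Phi^0=1$. ∎

**Remark 4.2.** If $r>0$, Lemma 3.1 gives $\phi(T_2T_4\cdots T_{2f})=z^f$. If $r=0$, then $\phi(1)=\delta^f$, and the last cap makes every $\phi(h)$ divisible by $\delta$. Hence $D(\lambda)\ne0$ exactly when $\lambda$ is $e$-regular, except that $D(\varnothing)=0$ when $\delta=0$.

### Orders of vanishing

For a prime $\ell$, let $\mathcal O$ be the localisation of $\mathbb Q[q]$ at the $\ell$-th cyclotomic polynomial. Its residue field is $\mathbb Q(\zeta)$, where $\zeta$ is a primitive $\ell$-th root of unity.

**Lemma 4.3.** Fix $a\in\mathbb Z$ and $\lambda\in\Lambda_n$. Let $\ell$ be a sufficiently large prime, and work over $\mathcal O$ with $z=q^{a+\ell}$. The cokernel of the map $C(\lambda)\to C(\lambda)^*$ given by the form has class
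$$\sum_\kappa J_a(\lambda,\kappa)[C(\kappa)]$$
in the Grothendieck group of $B_n$ over $\mathbb Q(\zeta)$.

*Proof.* Take $N=a+\ell$. We use the quantum Jantzen sum formula [APW, AK]. It says that the cokernel of $\Delta_{\mathcal O}(\hat\lambda)\to\Delta_{\mathcal O}(\hat\lambda)^*$, with weight multiplicities measured by $\mathcal O$-length, has character
$$\sum_{\alpha>0}\ \sum_{0<t\ell<(\hat\lambda+\rho,\alpha)}\chi\Big(\hat\lambda-\big((\hat\lambda+\rho,\alpha)-t\ell\big)\alpha\Big).$$
Here $\chi$ is the Weyl character.

Put $l_i=\lambda'_i-i+1$. For large $\ell$, the roots $\epsilon_i-\epsilon_j$ contribute nothing. For $\alpha=-\epsilon_i-\epsilon_j$ we have $(\hat\lambda+\rho,\alpha)=\ell+a-l_i-l_j<2\ell$. So the character is
$$\sum_{k\ge1}\ \sum_{i<j,\ l_i+l_j+k=a}\chi(\hat\lambda+k\epsilon_i+k\epsilon_j).\tag{4.1}$$

Straighten each term using $\mathfrak S_m$, exactly as for Schur polynomials. It becomes $0$ or $\pm\chi(\hat\kappa)$ with $|\kappa/\lambda|=2k$, and $\hat\kappa$ is dominant because $\ell$ is large.

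Suppose first that we omit the condition $l_i+l_j+k=a$. The coefficient of $\chi(\hat\kappa)$ is then the coefficient of $s_{\kappa'}$ in
$$s_{\lambda'}\sum_{i<j}x_i^kx_j^k=\tfrac12(p_k^2-p_{2k})\,s_{\lambda'}.$$
Conjugating partitions shows that this coefficient is $\varepsilon(\kappa/\lambda)$.

It remains to interpret the condition. Adding $k$ to $l_i$ and $l_j$ raises $\sum_h l_h^2$ by $2k(l_i+l_j+k)$. Adding a box of content $c$ to $\lambda$ raises it by $1-2c$. So every term that straightens to $\pm\chi(\hat\kappa)$ has $l_i+l_j+k=a(\kappa/\lambda)$.

Thus (4.1) equals $\sum_{a(\kappa/\lambda)=a}\varepsilon(\kappa/\lambda)\chi(\hat\kappa)$. Characters determine composition factors. Taking the weight space $(1^n)$ and using Proposition 3.2 gives the lemma. ∎

**Proof of Theorem 1.** Put $M=f\dim C(\lambda)$. By Lemma 4.1, $P=z^M\det\Phi_\lambda$ is a polynomial in $z^2$ over $\mathbb Q(q)$. Its degree in $z^2$ is at most $M$, and its constant term is $(q^{-1}-q)^{-M}$.

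Fix $a$ and write $P=(z^2-q^{2a})^tP_1$, where $P_1$ does not vanish at $z=q^a$. Substitute $z=q^{a+\ell}$. For all large primes $\ell$, both $P_1$ and $\det G_\lambda$ become units of $\mathcal O$, and $z^2-q^{2a}$ becomes a uniformiser. So $t$ is the length of the cokernel in Lemma 4.3. That is, $m_a(\lambda)=t\ge0$.

We now count these roots. For fixed $k$,
$$\sum_{|\kappa/\lambda|=2k}\varepsilon(\kappa/\lambda)\dim S^\kappa=\Big\langle p_1^{r+2k},\ \tfrac12(p_k^2+p_{2k})s_\lambda\Big\rangle .$$
By orthogonality of power sums, this is $0$ for $k\ge2$ and $\binom{r+2}2\dim S^\lambda$ for $k=1$. Hence, for $f\geq1$,
$$\sum_am_a(\lambda)=b_{f-1}\binom{r+2}2\dim S^\lambda=fb_f\dim S^\lambda=M .$$
So we have found all the roots of $P$. Each factor $zq^{-a}\delta_a$ has constant term $(q^{-1}-q)^{-1}$. Therefore $P=\prod_a(zq^{-a}\delta_a)^{m_a(\lambda)}$, and (2.1) completes the proof. ∎

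**Proof of Theorem 2.** Specialise Theorem 1 to the complex Brauer algebra, where $\delta_a=\delta-a$. By [RS1], $Z_n$ is exactly the set of $a$ such that $m_a(\lambda)>0$ for some $\lambda\in\Lambda_n$.

Over $F$, the matrix $\Phi$ is invertible if and only if every $\Phi_\lambda$ with $\lambda\vdash r$ is invertible, since $H_r$ has a filtration by Specht modules. So the matrices $\Phi$ are invertible for all $f$ if and only if $\delta_a\ne0$ for all $a\in Z_n$.

If they are invertible, each $\mathcal I_f/\mathcal I_{f+1}$ is a unital algebra isomorphic to $\operatorname{Mat}_{b_f}(H_r)$. An ideal with an identity element is a direct factor, so the asserted isomorphism follows.

For the converse, $\dim D(\lambda)$ is the rank of $\Phi$ on $(D^\lambda)^{b_f}$, so it is at most $b_f\dim D^\lambda$. If some $\Phi$ is not invertible, one of these inequalities is strict. The largest semisimple quotients of the two algebras then have different dimensions.

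Semisimplicity of $B_n$ requires $e>n$, because $H_n$ is a quotient. If $e>n$, all $\det G_\lambda$ are nonzero, and the criterion follows from Theorem 1 and [GL, Theorem 3.8].

Finally, if $\delta=0$, then $\delta_a=0$ exactly when $[a]=0$. We have $0\in Z_n$ unless $n=3$ or $5$, while $Z_3=\{-2,1\}$ and $Z_5=\{-6,-4,-2,-1,1,2,3\}$. ∎

## 5. The decomposition matrix for $e>n$

Assume $e>n$. Let $d(\lambda,\mu)=[C(\lambda):D(\mu)]$, with the convention of Section 1 for the column $\varnothing$. Put
$$Z=\{a\in\mathbb Z:\delta_a=0\text{ in }F\}.$$
Since $\pi_a-\pi_b$ is a unit multiple of $[a-b]$, distinct elements of $Z$ differ by at least $n+1$.

### A recursion for the nonzero entries

**Proposition 5.1.** For $a\in Z$, the matrix $J_ad$ has nonnegative entries. For $\lambda\ne\mu$,
$$d(\lambda,\mu)\ne0\iff\sum_{a\in Z}(J_ad)(\lambda,\mu)>0.\tag{5.1}$$

*Proof.* If $D(\mu)=0$, then $\mu=\varnothing$ and the statements about column $\mu$ are trivial. So assume $D(\mu)\ne0$.

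Work over $R_0$, and let $Q$ be the cokernel of $C(\lambda)\to C(\lambda)^*$. Its localisation at the prime $(\pi_a)$ has finite length. It therefore has a class $\sum_\kappa j_a(\kappa)[C(\kappa)]$ in the Grothendieck group over the residue field $\mathbb Q(q)$. We omit $\kappa=\varnothing$ if $a=0$. The remaining cell classes form a basis by unitriangularity, so the integers $j_a(\kappa)$ are well defined. They do not depend on $F$.

Let $\hat R$ be the completed localisation of $R_0$ at the kernel of $R_0\to F$. Cellular algebras are split, so we may replace $F$ by the residue field of $\hat R$. The ring $\hat R$ is regular local, hence factorial.

For $a\in Z$, the quotient $\hat R/(\pi_a)$ is a completed localisation of $A$, so it is a domain containing $A$. Hence the $\pi_a$ with $a\in Z$ are pairwise non-associate primes. The other $\pi_a$ are units, and so is $\det G_\lambda$.

Lift a primitive idempotent belonging to $D(\mu)$ to an idempotent $\iota$ over $\hat R$. The map $\iota C(\lambda)\to\iota C(\lambda)^*$ is a direct summand of the Gram map. So its determinant divides $\det G_n(\lambda)$, and by Theorem 1 it is a unit times $\prod_{a\in Z}\pi_a^{t_a}$ with $t_a\ge0$. Thus $D(\mu)$ occurs in the radical of the form over $F$ if and only if some $t_a>0$.

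The exponent $t_a$ is the length of $\iota(Q\otimes\hat R_{(\pi_a)})$. The extension of discrete valuation rings $(R_0)_{(\pi_a)}\to\hat R_{(\pi_a)}$ preserves the uniformiser. Therefore
$$t_a=\sum_\kappa j_a(\kappa)\operatorname{rank}\iota C(\kappa)=\sum_\kappa j_a(\kappa)\,d(\kappa,\mu).\tag{5.2}$$

It remains to show that $j_a(\kappa)=J_a(\lambda,\kappa)$. Apply the above to $F=\mathbb Q(\zeta)$, $q=\zeta$, $z=\zeta^a$, with $\ell$ a large prime. Every $\pi_b$ with $b\in Z_n\setminus\{a\}$ is then a unit.

The substitution $z=q^{a+\ell}$ maps $\hat R$ to the completion of $\mathcal O$ and sends $\pi_a$ to a uniformiser. So $t_a$ is the multiplicity of $D(\mu)$ in the cokernel of Lemma 4.3, namely $\sum_\kappa J_a(\lambda,\kappa)d(\kappa,\mu)$. Compare this with (5.2) for all $\mu$. Unitriangularity gives $j_a(\kappa)=J_a(\lambda,\kappa)$. ∎

Call $\mu/\lambda$ *balanced* if $\lambda\subseteq\mu$ and its boxes can be divided into pairs, each with content sum $1-a$ for some $a\in Z$. If $J_a(\lambda,\kappa)\ne0$ with $a\in Z$, then $\kappa/\lambda$ is balanced, as observed in Section 1. By (5.1) and descending induction on $|\lambda|$,
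$$d(\lambda,\mu)\ne0\ \Longrightarrow\ \mu/\lambda\text{ is balanced}.\tag{5.3}$$

Fix $\mu$. Its contents form an interval $I$ of at most $n$ integers. For $a\in Z$ put $I_a=I\cap(1-a-I)$. If $c\in I_a$ and $c'\in I_b$ with $a\ne b$, then
$$|c-c'|\ge|a-b|-(n-1)\ge2.\tag{5.4}$$
So setting $\bar c=1-a-c$ for $c\in I_a$ defines an involution of $\bigcup_aI_a$. A skew shape inside $\mu$ is balanced exactly when its multiset of contents is a union of pairs $\{c,\bar c\}$.

### Multiplicity one

**Proposition 5.2.** Every entry of $d$ is $0$ or $1$.

*Proof.* We use induction on $n$, starting from $B_1=F$. Suppose $d(\lambda,\mu)\ne0$ with $\lambda\ne\mu$. By (5.3), $\mu/\lambda$ is balanced and nonempty.

*Choice of a box.* Let $t(c)$ be the number of boxes of content $c$ in $\mu/\lambda$. For a partition $\nu$, let $h_\nu(c)$ be $1$ if $\nu$ has an addable box of content $c$, $-1$ if it has a removable one, and $0$ otherwise. Adding boxes one at a time gives
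$$h_\lambda(c)-h_\mu(c)=2t(c)-t(c-1)-t(c+1).\tag{5.5}$$

Choose $a$ such that $t$ is nonzero on $I_a$. On $I_a$ we have $t(c)=t(\bar c)$. By (5.4), $t$ vanishes at the two integers adjacent to $I_a$. So both sides of (5.5) are invariant under $c\mapsto\bar c$ on $I_a$.

Let $K\subseteq I_a$ be the set where $t|_{I_a}$ is largest. On each maximal subinterval of $K$, the right side of (5.5) sums to at least $2$. Addable and removable boxes alternate, so any $h_\nu$ sums to $0$ or $\pm1$ on an interval. Hence $h_\mu$ sums to $-1$ on each maximal subinterval of $K$.

Since $K$ is stable under the involution, some $c\in K$ has $h_\mu(c)+h_\mu(\bar c)<0$. Exchanging $c$ and $\bar c$ if necessary, we have $h_\mu(c)=-1$ and $h_\mu(\bar c)\le0$. By the symmetry of (5.5),
$$h_\lambda(c)-h_\lambda(\bar c)=h_\mu(c)-h_\mu(\bar c)\ge-1.\tag{5.6}$$
Let $\mu^-$ be $\mu$ with its removable box of content $c$ deleted. It is nonempty, so the simple $B_{n-1}$-module $D(\mu^-)$ is nonzero.

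*Restriction.* By (F3) and the Brauer–Nesbitt theorem, the branching rule for cell modules holds in the Grothendieck group over $F$. In particular, $D(\mu^-)$ occurs in $\operatorname{Res}C(\mu)$.

By (5.3), any composition factor $D(\kappa)$ of $C(\mu)$ other than $D(\mu)$ has $|\kappa|\ge|\mu|+2$. Then $\operatorname{Res}C(\kappa)$ involves only labels of size greater than $|\mu|$. So $D(\mu^-)$ occurs in $\operatorname{Res}D(\mu)$. Writing $d'$ for the decomposition matrix of $B_{n-1}$, we obtain
$$d(\lambda,\mu)\le[\operatorname{Res}C(\lambda):D(\mu^-)]=\sum_{\nu=\lambda\pm\square}d'(\nu,\mu^-).$$

A nonzero term requires $\mu^-/\nu$ to be balanced. Compare its contents with those of the balanced shape $\mu/\lambda$. This shows that $\nu$ is either $\lambda$ minus a box of content $c$, or $\lambda$ plus a box of content $\bar c$. By (5.6), at most one of these two partitions exists. By induction the sum is at most $1$. ∎

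### Proof of Theorem 4

The matrices $J_a$ are strictly triangular. So there is exactly one $0$–$1$ matrix with diagonal entries $1$ that satisfies (5.1). By Propositions 5.1 and 5.2, that matrix is $d$.

Apply this first to the complex Brauer algebra with parameter $a$, for which $Z=\{a\}$. We obtain three facts.

1. The matrix $d_a$ has entries $0$ and $1$. The matrix $J_ad_a$ is nonnegative and has the same support as $d_a-1$. In particular, $d_a=1$ and $J_a=0$ for $a\notin Z_n$.
2. If $d_a(\lambda,\mu)\neq0$, then $\lambda\subseteq\mu$, and the contents of $\mu/\lambda$ are symmetric under $c\mapsto1-a-c$.
3. For $\lambda\subseteq\mu$, the entry $d_a(\lambda,\mu)$ depends only on the set of boxes $\mu/\lambda$. This follows from the recursion, because $J_a$ has the same property.

Now return to $F$, and let $P=\prod_{a\in Z\cap Z_n}d_a$ in some order. The entry $P(\lambda,\mu)$ counts chains of partitions from $\lambda$ to $\mu$ with one step for each $a$, where that step has $d_a$-entry $1$.

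By fact 2 and (5.4), the step for $a$ must add exactly the boxes of $\mu/\lambda$ with contents in $I_a$. So there is at most one chain. Again by (5.4), boxes from different steps never share an edge, so the steps can be made in any order. By fact 3, reordering does not change their $d_a$-entries. Hence $P$ is a $0$–$1$ matrix with diagonal entries $1$, and it does not depend on the order of the factors.

We may therefore put $d_a$ first when computing $J_aP$. With $a$ and $b$ running over $Z\cap Z_n$,
$$\sum_{a}J_aP=\sum_{a}(J_ad_a)\prod_{b\ne a}d_b .$$
By fact 1 this matrix is nonnegative. Its $(\lambda,\mu)$ entry is positive exactly when there is a chain with at least one nonempty step, that is, when $\lambda\ne\mu$ and $P(\lambda,\mu)=1$. So $P$ satisfies (5.1), and $P=d$. ∎
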